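\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\VD}{V\delta}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\piq}{\pi^{\mathbb{Q}}}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Volume distortion and bounded cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Manin characterized the finite complexes whose homotopy groups have no volume
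  distortion in terms of the fibers, monodromy and Euler classes of a rational
  Postnikov tower.  We give a short proof of this theorem.  By the Hahn--Banach
  theorem, a space of homotopy classes is undistorted exactly when it is
  detected by bounded cocycles on the universal cover.  The monodromy and the
  Euler class are the two obstructions to finding such cocycles, and both can be
  read off from one exact sequence.
\end{abstract}
\maketitle

A basic problem of quantitative topology, going back to Gromov \cite{Gro}, is to
compare the algebraic size of a homotopy class with the geometric size of its
best representative.  Manin \cite{Man} studied the version in which geometric
size means volume.  Let $X$ be a finite connected complex with fundamental group
$\Gamma$ and universal cover $\tilde X$, and write
$\piq_n(X)=\pi_n(X)\otimes\Q$ for $n\geq2$.  For $\alpha\in\pi_n(X)$, let
$|\alpha|_{\vol}$ be the infimum of $\vol f=\int_{S^n}|\Jac f|$ over Lipschitz
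representatives $f$.  Given a finite-dimensional subspace
$V\subseteq\piq_n(X)$ and a norm on $V\otimes\R$, put
$$\VD_V(k)=\sup\{\|\alpha\otimes1\| : \alpha\in\pi_n(X),\ \alpha\otimes1\in V,\
|\alpha|_{\vol}\leq k\}.$$
The subspace $V$ is \emph{distorted} if $\VD_V(k)/k\to\infty$, and
\emph{undistorted} otherwise.  We say that $X$ has \emph{no volume distortion}
if every such $V$, in every degree $n\geq2$, is undistorted.

The main theorem of \cite{Man} describes these complexes using fibrations whose
fiber is rationally $(S^n)^r$ with $n$ odd.  Such a fibration has a monodromy
representation on $\Q^r$ and a twisted Euler class in degree $n+1$.  The
representation is \emph{elliptic} if it is conjugate over $\R$ into $O(r)$; in
that case the Euler class has an image in the $L_\infty$ cohomology of the
universal cover of the base.  These notions are recalled in Section 1.

\begin{thmA}[{\cite[Theorem B]{Man}}] \label{thm:main}
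  A finite connected CW complex $X$ has no volume distortion if and only if
  there is a tower of fibrations
  $$X_m\to X_{m-1}\to\cdots\to X_0=B\Gamma$$
  with the following properties:
  \begin{enumerate}
  \item $X$ is rationally equivalent to $X_m$; the fiber of $X_i\to X_{i-1}$ is
    rationally equivalent to $(S^{n_i})^{r_i}$, with $n_i\geq3$ odd; and the
    fiber of $X_m\to B\Gamma$ is rationally equivalent to
    $\prod_i(S^{n_i})^{r_i}$;
  \item the monodromy representation $V_i\cong\Q^{r_i}$ of each stage is
    elliptic;
  \item the Euler class $\eu\in H^{n_i+1}(X_{i-1};V_i)$ of each stage vanishes
    in $H^{n_i+1}_{(\infty)}(\tilde X_{i-1};\Q^{r_i})$.
  \end{enumerate}
  Moreover, if $X$ has no volume distortion, then one can take
  $n_1<\cdots<n_m$, and every tower which satisfies (1) with increasing $n_i$
  also satisfies (2) and (3).
\end{thmA}

As in \cite{Man}, the fibers are understood rationally, which is what allows the
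monodromy to lie outside $GL(r_i,\mathbb{Z})$.  We give a short proof of
Theorem \ref{thm:main} based on the following criterion, which assumes nothing
about the homotopy type of $X$.

\begin{thmA} \label{thm:dual}
  Let $X$ be a finite connected complex and $n\geq3$.  A finite-dimensional
  subspace $V\subseteq\piq_n(X)$ is undistorted if and only if every
  $\Q$-linear map $V\to\R$ is given by evaluating a bounded real cellular
  $n$-cocycle on $\tilde X$.
\end{thmA}

\subsection*{Examples and methods}
Manin exhibits three sources of distortion, one for each condition of Theorem
\ref{thm:main}.  From the point of view of Theorem \ref{thm:dual}, they are
three ways for a bounded cocycle to fail to exist.  No cocycle at all detects
the Hopf class in $\pi_3(S^2)$.  In the mapping torus of a degree $2$ map of
$S^3$, a cocycle with value $1$ on the fiber takes the values $2^k$ on its
translates.  In an $S^3$-bundle over $T^4$ with nonzero Euler class, a bounded
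cocycle detecting the fiber would give a bounded primitive for the volume class
of $\R^4$.

In general, the existence of a bounded cocycle is a question about ordinary
cohomology with coefficients in $\ell^\infty(\Gamma)$.  The exact sequence of
the pair $(X_{i-1},X_i)$ with these coefficients answers it, and the answer is
conditions (2) and (3).  Since this step is purely homological, it applies to
the ordinary Postnikov tower, however many cells its stages have.  Volume is
measured only in $X$ itself.

\subsection*{Related work}
The only earlier proof of Theorem \ref{thm:main} that we know of is the original
one.  It develops a rational version of Wall's finiteness theory in order to
replace the stages of the tower by finite complexes, and it lifts spheres from
one stage to the next with control on their volume.  It then passes from
distortion to a filling inequality in the base, and from there to $L_\infty$
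cohomology by linear programming duality.  None of these steps is needed here,
and we use no result of \cite{Man}.

We do use several known ideas.  The ``if'' direction of Theorem \ref{thm:dual}
is in \cite[\S3]{Man}, as is the derivation of condition (1) from the
injectivity of the Hurewicz map.  The ``only if'' direction appears in
\cite[\S6]{Man} for invariant subspaces, at the end of the chain of arguments
just described; our main change is to prove it first and directly.  The
principle that least volume in a homotopy class is a homological quantity when
$n\geq3$ is due to White \cite{White}.  Lemma \ref{lem:sphere} is its simplicial
form; compare \cite[Remark 2.6(4)]{BBFS} and \cite[\S4]{Man}.  Using Hahn--Banach
to produce bounded cocycles or primitives is classical; see \cite{Fed},
\cite{Sik} and \cite[\S5]{Mil}.  The description of Gersten's $L_\infty$
cohomology by local coefficients is due to Wienhard and Blank for groups and to
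Milizia for spaces; see \cite[\S\S1--2]{Mil}.  Rounding a real cochain, as in
Proposition \ref{prop:all}, is a standard device in bounded cohomology; compare
\cite[\S2]{FS}.

\subsection*{Outline of the paper}
Section 1 contains the exact sequence which relates Euler classes to bounded
cocycles.  Section 2 contains all of the geometry and proves Theorem
\ref{thm:dual}.  Section 3 combines the two to prove Theorem \ref{thm:main}.

\section{Algebraic preliminaries}

Spaces are connected and based.  We replace spaces by CW complexes, and maps by
inclusions into mapping cylinders, whenever this is convenient.  A map $E\to B$
is \emph{rationally $n$-connected} if it is an isomorphism on $\pi_1$ and
$\piq_k(B,E)=0$ for $2\leq k\leq n$.  We then identify both fundamental groups
with a single group $\Gamma$.  A \emph{rational equivalence} is a map which is
rationally $n$-connected for all $n$, and $Y$ and $Y'$ are \emph{rationally
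equivalent} if there are rational equivalences $Y\to Z\leftarrow Y'$.  For simply
connected spaces, this means that they have the same rationalization.

We write $h:\piq_n(Y)\to H_n(\tilde Y;\Q)$ for the Hurewicz map.  For a cocycle
or cohomology class $c$ on $\tilde Y$, we abbreviate $\langle c,h(v)\rangle$ to
$\langle c,v\rangle$.  We use two classical theorems of Serre.
\begin{enumerate}
\item[(S1)] If $(B,E)$ is rationally $n$-connected, then
  $H_k(\tilde B,\tilde E;\Q)=0$ for $k\leq n$, and the Hurewicz map
  $\piq_{n+1}(B,E)\to H_{n+1}(\tilde B,\tilde E;\Q)$ is an isomorphism
  \cite[9.6.21]{Spa}.
\item[(S2)] For $n\geq2$, the ring $H^*(K(\Q,n);\Q)$ is polynomial on one
  generator of degree $n$ if $n$ is even.  If $n$ is odd, then $S^n\to K(\Q,n)$
  is a rational equivalence \cite[\S15]{FHT}.
\end{enumerate}

\begin{lem} \label{lem:rel}
  Let $(B,E)$ be rationally $n$-connected and let $M$ be any $\Q\Gamma$-module.
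  Then $H^k(B,E;M)=0$ for $k\leq n$, and evaluation gives an isomorphism
  $$H^{n+1}(B,E;M)\cong\Hom_\Gamma(\piq_{n+1}(B,E),M).$$
  In particular, $H^k(B;M)\to H^k(E;M)$ is bijective for $k<n$ and injective for
  $k=n$.
\end{lem}
\begin{proof}
  The cellular chain complex $C_*=C_*(\tilde B,\tilde E;\Q)$ consists of free
  $\Q\Gamma$-modules, and by (S1) it is exact in degrees at most $n$.  Write
  $Z_k$ for its cycles.  By induction on $k\leq n$, the module $Z_k$ is
  projective and $0\to Z_{k+1}\to C_{k+1}\to Z_k\to0$ splits.  So $C_*$ is the
  direct sum of a contractible complex and $\cdots\to C_{n+2}\to Z_{n+1}\to0$.
  Now apply $\Hom_\Gamma(-,M)$ and use (S1) to identify the homology in degree
  $n+1$.
\end{proof}

\subsection*{$L_\infty$ cohomology}
Let $W$ be a finite-dimensional vector space over $\Q$ or $\R$.  Boundedness in
$W$ refers to any norm on the corresponding real vector space.

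\begin{defn}
  For a CW complex $Y$ with fundamental group $\Gamma$, the \emph{$L_\infty$
  cohomology} $H^*_{(\infty)}(\tilde Y;W)$ is the cohomology of the complex of
  $W$-valued cellular cochains on $\tilde Y$ which are bounded on each
  $\Gamma$-orbit of cells.
\end{defn}

If $Y$ has finite skeleta, these are just the bounded cochains, which is the
definition used in \cite{Man}.  Let $\ell^\infty(\Gamma,W)$ be the module of
bounded functions $\Gamma\to W$, with $(\gamma\ph)(\gamma')=\ph(\gamma'\gamma)$.
For any $\Q\Gamma$-module $N$, evaluation at the identity gives a bijection
\begin{equation} \label{eq:adj}
  \Hom_\Gamma(N,\ell^\infty(\Gamma,W))\cong
  \{\Q\text{-linear maps }\lambda:N\to W\text{ bounded on each orbit}\},
\end{equation}
whose inverse sends $\lambda$ to $x\mapsto(\gamma\mapsto\lambda(\gamma x))$.
Taking $N=C_*(\tilde Y;\Q)$, we get
$$H^*_{(\infty)}(\tilde Y;W)=H^*(Y;\ell^\infty(\Gamma,W)).$$
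So Lemma \ref{lem:rel} applies to $L_\infty$ cohomology.  In particular, it is
invariant under rational equivalence, and in any fixed degree it is unchanged by
a map of sufficiently high rational connectivity.  Condition (3) of Theorem
\ref{thm:main} therefore has the same meaning for $X_{i-1}$ as for any finite
approximation to it of the kind used in \cite{Man}.

A finite-dimensional $\Q\Gamma$-module $V$ is elliptic if and only if its orbits
are bounded.  Indeed, if they are, then the closure of the image of $\Gamma$ in
$GL(V\otimes\R)$ is a compact group, and averaging over it gives an invariant
inner product; the converse is clear.  For elliptic $V$, and $W=V$ or
$V\otimes\R$, equivariant $V$-valued cochains are bounded on orbits.  This
defines a map $H^*(Y;V)\to H^*_{(\infty)}(\tilde Y;W)$.  It is induced by the
homomorphism $V\to\ell^\infty(\Gamma,W)$ which corresponds under \eqref{eq:adj}
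to the inclusion $V\subseteq W$.

\subsection*{The Euler class}
Let $p:E\to B$ be rationally $n$-connected, $n\geq2$, and suppose that
$$V=\ker(\piq_n(E)\to\piq_n(B))$$
is finite-dimensional.  The boundary map $\partial:\piq_{n+1}(B,E)\to V$ is
equivariant and surjective.  By Lemma \ref{lem:rel}, it is an element of
$H^{n+1}(B,E;V)$.

\begin{defn}
  The \emph{Euler class} $\eu\in H^{n+1}(B;V)$ of $p$ is the image of
  $\partial$.
\end{defn}

In a tower satisfying condition (1) of Theorem \ref{thm:main}, the exact
homotopy sequences show that each $\piq_k(X_i)$ is finite-dimensional, and is
zero for even $k$.  The map $X_i\to X_{i-1}$ is rationally $n_i$-connected, and
since $\piq_{n_i+1}(X_{i-1})=0$, its kernel $V_i$ on $\piq_{n_i}$ is
$\piq_{n_i}$ of the fiber.  The action of $\Gamma$ on $V_i$ is the monodromy,
and $\eu$ is, up to sign, the usual rational primary obstruction to a section.
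Our definition agrees with the cellular one in \cite[\S6]{Man}.

\begin{prop} \label{prop:euler}
  With $p:E\to B$ and $V$ as above, let $W=V$ or $W=V\otimes\R$.  The following
  are equivalent:
  \begin{enumerate}
  \item[(a)] $V$ is elliptic and $\eu$ vanishes in
    $H^{n+1}_{(\infty)}(\tilde B;W)$;
  \item[(b)] there is a class $c\in H^n_{(\infty)}(\tilde E;W)$ with
    $\langle c,v\rangle=v$ for all $v\in V$.
  \end{enumerate}
\end{prop}
\begin{proof}
  By Lemma \ref{lem:rel} and \eqref{eq:adj}, the exact sequence of the pair
  $(B,E)$ with coefficients in $\ell^\infty(\Gamma,W)$ reads
  $$H^n_{(\infty)}(\tilde E;W)\xrightarrow{\ \delta\ }
  \{\text{linear maps }\piq_{n+1}(B,E)\to W\text{ bounded on each orbit}\}
  \longrightarrow H^{n+1}_{(\infty)}(\tilde B;W),$$
  where $(\delta c)(x)=\langle c,\partial x\rangle$.  Recall that $\partial$ is
  equivariant and maps onto $V$.  So (b) says exactly that $\partial$ is in the
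  image of $\delta$.  Moreover, $\partial$ belongs to the middle term if and
  only if $V$ has bounded orbits, that is, is elliptic.  In that case its image
  in the last term is the image of $\eu$, by naturality in the coefficients.
  The proposition now follows from exactness.
\end{proof}

\section{Volume and bounded cocycles}

Changing $X$ by a Lipschitz homotopy equivalence changes $|\alpha|_{\vol}$ by at
most a constant factor.  As usual, we may therefore take $X$ to be a finite
simplicial complex, with the piecewise Euclidean metric it inherits as a
subcomplex of a standard simplex in $\R^N$.  Chains and cochains on $\tilde X$
are simplicial, and $\|z\|_1$ is the sum of the absolute values of the
coefficients of a chain $z$.  We identify $\pi_n(X)$ with $\pi_n(\tilde X)$;
lifting a sphere does not change its volume.

We first restate the definition of distortion as an inequality.

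\begin{lem} \label{lem:linear}
  A finite-dimensional subspace $V\subseteq\piq_n(X)$ is undistorted if and only
  if there is a constant $C$ such that $\|\alpha\otimes1\|\leq C|\alpha|_{\vol}$
  whenever $\alpha\otimes1\in V$.
\end{lem}
\begin{proof}
  The inequality gives $\VD_V(k)\leq Ck$.  If it fails for some $C>0$, choose
  $\alpha$ and $t$ with $|\alpha|_{\vol}<t<\|\alpha\otimes1\|/C$.  Since
  $|j\alpha|_{\vol}\leq jt$ for $j\geq0$, we have
  $\VD_V(k)\geq\lfloor k/t\rfloor\|\alpha\otimes1\|$, and so
  $\liminf\VD_V(k)/k>C$.  If it fails for every $C$, then $V$ is distorted.
\end{proof}

The next two lemmas bound volume from below by cocycles and from above by
cycles.

\begin{lem} \label{lem:form}
  For every bounded real $n$-cocycle $w$ on $\tilde X$ there is a constant $C$
  such that $|\langle w,\alpha\rangle|\leq C|\alpha|_{\vol}$ for all
  $\alpha\in\pi_n(X)$.
\end{lem}
\begin{proof}
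  Let $r:U\to X$ be a deformation retraction of an open neighborhood of $X$ in
  $\R^N$.  Choose a smooth partition of unity on $U$ subordinate to the
  preimages under $r$ of the open stars of the vertices.  It lifts to a
  partition of unity $(\ph_x)$ on $\tilde U$ indexed by the vertices of
  $\tilde X$.  The Whitney form
  $$\omega=\sum w(x_0,\ldots,x_n)\,\ph_{x_0}\,d\ph_{x_1}\wedge\cdots\wedge
  d\ph_{x_n},$$
  summed over the ordered $n$-simplices of $\tilde X$, is closed and represents
  the class of $w$ in de Rham cohomology \cite[Chapter IV]{Whitney}.  Since $w$
  is bounded and $X$ is compact, $|\omega|$ is bounded along $\tilde X$ by some
  $C$.  If $f:S^n\to\tilde X$ is a Lipschitz representative of $\alpha$, then
  $\langle w,\alpha\rangle=\int f^*\omega$, as one sees by mollifying $f$ in
  $\tilde U$.  Hence $|\langle w,\alpha\rangle|\leq C\vol f$.
\end{proof}

\begin{lem} \label{lem:sphere}
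  Let $n\geq3$, and let $z$ be an integral cycle in $\tilde X$ representing the
  Hurewicz image of $\alpha\in\pi_n(X)$.  Then
  $|\alpha|_{\vol}\leq\sigma_n\|z\|_1$, where $\sigma_n$ is the volume of an
  $n$-simplex.
\end{lem}
\begin{proof}
  Write $Y=\tilde X$.  As $n\geq3$, the skeleton $Y^{(n-1)}$ is simply
  connected, so the relative Hurewicz theorem identifies
  $\pi_n(Y^{(n)},Y^{(n-1)})$ with $C_n(Y;\mathbb{Z})$.  Lift $\alpha$ to
  $\beta\in\pi_n(Y^{(n)})$.  The image of $\beta$ in $C_n(Y;\mathbb{Z})$ is a
  cycle homologous to $z$.  After adding to $\beta$ the boundaries of suitable
  $(n+1)$-simplices, which does not change its class in $\pi_n(Y)$, we may
  assume that this image is $z$.

  Write $z$ as a sum of $\|z\|_1$ oriented simplices.  The sum of their
  characteristic maps in $\pi_n(Y^{(n)},Y^{(n-1)})$ is represented by a map $g$
  of the cube $I^n$ which sends $\|z\|_1$ disjoint linear simplices in the
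  interior affinely onto the terms of $z$, and sends everything else to
  $Y^{(n-1)}$.  Thus $g$ is homotopic, as a map of pairs, to a representative of
  $\beta$ which is constant on $\partial I^n$.  Attach the restriction of this
  homotopy to $\partial I^n$ as a collar around $g$.  The result is a
  representative $f$ of $\beta$ which is affine on $\|z\|_1$ simplices and maps
  the rest of the cube to $Y^{(n-1)}$.  By relative simplicial approximation
  \cite{Zee}, we can make this remaining part piecewise linear, keeping it in
  $Y^{(n-1)}$ and fixing it on its boundary.  It then has zero $n$-volume, so
  $\vol f=\sigma_n\|z\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
  If each coordinate function on $V$ is given by a bounded cocycle, then $V$ is
  undistorted by Lemmas \ref{lem:form} and \ref{lem:linear}.

  Conversely, suppose that $V$ is undistorted, with constant $C$ as in Lemma
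  \ref{lem:linear}.  We claim that for $v\in V$ and any rational $n$-cycle $z$
  in $\tilde X$,
  \begin{equation} \label{eq:key}
    [z]=h(v)\quad\Longrightarrow\quad\|v\|\leq C\sigma_n\|z\|_1.
  \end{equation}
  Indeed, after multiplying $v$ and $z$ by the same positive integer, we may
  assume that $v=\alpha\otimes1$ and that $z$ is an integral cycle representing
  the integral Hurewicz image of $\alpha$.  Then
  $\|v\|\leq C|\alpha|_{\vol}\leq C\sigma_n\|z\|_1$ by Lemma \ref{lem:sphere}.

  Taking $z=0$ shows that $h$ is injective on $V$.  Let $Z$ be the space of
  rational cycles whose class lies in $h(V)$, and let $\lambda:V\to\R$ be
  $\Q$-linear.  By \eqref{eq:key}, the functional
  $z\mapsto\lambda(h^{-1}[z])$ on $Z$ is bounded with respect to $\|\cdot\|_1$.
  It extends by continuity to the closure of $Z$ in $C_n(\tilde X;\R)$, which is
  a real subspace, and then by the Hahn--Banach theorem to a bounded functional
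  $w$ on $C_n(\tilde X;\R)$.  In other words, $w$ is a bounded cochain.  It
  vanishes on the boundary of every simplex, so it is a cocycle, and
  $\langle w,v\rangle=\lambda(v)$ for all $v\in V$.
\end{proof}

Theorem \ref{thm:dual} and Proposition \ref{prop:euler}, with $W=V\otimes\R$,
immediately give the real-coefficient form of Manin's criterion in a single
degree \cite[Theorem D]{Man}.

\begin{cor} \label{cor:single}
  Let $n\geq3$, and let $X\to B$ be a rationally $n$-connected map whose kernel
  $V$ on $\piq_n$ is finite-dimensional.  Then $V$ is undistorted if and only if
  it is elliptic and $\eu$ vanishes in
  $H^{n+1}_{(\infty)}(\tilde B;V\otimes\R)$. \qed
\end{cor}

\section{Spaces with no distortion}

Two things remain to be done.  We must identify the rational homotopy type of
$\tilde X$, and we must replace the real cocycles of Theorem \ref{thm:dual} by
the rational ones that Theorem \ref{thm:main} calls for.

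\begin{prop} \label{prop:all}
  Suppose that $X$ has no volume distortion.  Then:
  \begin{enumerate}
  \item[(i)] $h:\piq_n(X)\to H_n(\tilde X;\Q)$ is injective for all $n\geq2$,
    and $\tilde X$ is rationally equivalent to a finite product of
    odd-dimensional spheres;
  \item[(ii)] every class in $H^*(\tilde X;\Q)$ is represented by a bounded
    rational cocycle.
  \end{enumerate}
\end{prop}
\begin{proof}
  (i) The map $h$ is injective for $n=2$ by the Hurewicz theorem, and for
  $n\geq3$ by Theorem \ref{thm:dual} applied to lines.  In particular
  $\piq_n(X)=0$ for $n>\dim X$.  A linear left inverse of $h$ is a class in
  $H^n(\tilde X;\piq_n(X))$.  Choosing one in each degree gives a rational
  equivalence
  $$\tilde X\to P=\prod_{n=2}^{\dim X}K(\piq_n(X),n).$$
  By (S1), $P$ has no rational cohomology above degree $\dim X$.  Linearly
  independent elements of degrees $d_1,\ldots,d_s$ in $\bigoplus_n\piq_n(X)$
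  exhibit $\prod_jK(\Q,d_j)$ as a homotopy retract of $P$.  So by (S2), all the
  $d_j$ are odd and $\sum_jd_j\leq\dim X$.  Thus $P$ is a finite product of
  spaces $K(\Q,d)$ with $d$ odd, and (S2) gives (i).

  (ii) Call a class in $H^*(\tilde X;\R)$ \emph{good} if it is represented by a
  bounded real cocycle.  The good classes form a subalgebra, because the
  simplicial cup product of bounded cochains is bounded.  By (i), there is no
  real cohomology in degrees $1$ and $2$, and a class of degree $n\geq3$ which
  vanishes on $\piq_n(X)$ is a sum of products of classes of lower degree.  By
  Theorem \ref{thm:dual}, every class of degree $n\geq3$ agrees on $\piq_n(X)$
  with a good class.  By induction on degree, every class is good.

  Now let $u$ be a rational cocycle, and choose a real cochain $\eta$ such that
  $u+d\eta$ is bounded.  Rounding the values of $\eta$ down to integers gives a
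  rational cocycle $u+d\lfloor\eta\rfloor$ in the class of $u$.  It differs from
  $u+d\eta$ by the bounded cochain $d(\eta-\lfloor\eta\rfloor)$, so it is
  bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Suppose first that $X$ has no volume distortion.  By Proposition
  \ref{prop:all}(i), the groups $\piq_n(X)$ are nonzero only in finitely many
  odd degrees $n_1<\cdots<n_m$, where they have finite dimensions
  $r_1,\ldots,r_m$.  Let $X_i$ be the ordinary Postnikov stage of $X$ which
  retains the homotopy groups through degree $n_i$, let $X_0=B\Gamma$, and
  arrange that the maps between them are fibrations.  Then $X\to X_m$ is a
  rational equivalence.  The fiber of $X_m\to B\Gamma$ is homotopy equivalent to
  $\tilde X_m$, which is rationally $\prod_i(S^{n_i})^{r_i}$.  The fiber of
  $X_i\to X_{i-1}$ is simply connected, and its only rational homotopy group is
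  $\Q^{r_i}$ in degree $n_i$.  By (S1) it has a rational equivalence to
  $K(\Q^{r_i},n_i)$, so by (S2) it is rationally $(S^{n_i})^{r_i}$.  This proves
  (1).

  Now take any tower satisfying (1) with $n_1<\cdots<n_m$.  Fix $i$ and put
  $n=n_i$.  The map $X_m\to X_i$ is rationally $(n+1)$-connected, as are the
  rational equivalences relating $X$ to $X_m$.  By Lemma \ref{lem:rel}, these
  maps identify the groups $\piq_n$ and $H^n_{(\infty)}$ of $X$ with those of
  $X_i$, compatibly with evaluation.  In particular they identify $\piq_n(X)$
  with $\piq_n(X_i)=V_i$.  Choose a left inverse
  $H_n(\tilde X;\Q)\to V_i$ of $h$.  By Proposition \ref{prop:all}(ii), applied
  to each coordinate, it is represented by a bounded $V_i$-valued cocycle.  We
  obtain a class $c\in H^n_{(\infty)}(\tilde X_i;V_i)$ with
  $\langle c,v\rangle=v$ for all $v\in V_i$.  Proposition \ref{prop:euler}, with
  $W=V_i$, gives (2) and (3).

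  Conversely, suppose we are given a tower satisfying (1)--(3), with the $n_i$
  in any order.  By Proposition \ref{prop:euler}, there are classes
  $c_i\in H^{n_i}_{(\infty)}(\tilde X_i;V_i)$ with $\langle c_i,v\rangle=v$ for
  all $v\in V_i$.  Pull them back to $X_m$, and transport them to $X$ using
  Lemma \ref{lem:rel}.  Since $X$ is finite, they are represented there by
  bounded cocycles.

  Let $0\neq v\in\piq_n(X)=\piq_n(X_m)$, and let $i$ be least such that the
  image $v_i$ of $v$ in $\piq_n(X_i)$ is nonzero.  Since $X_0$ is aspherical,
  $i\geq1$, and $v_i$ comes from the fiber of $X_i\to X_{i-1}$.  Hence $n=n_i$
  and $v_i\in V_i$, so $\langle c_i,v\rangle=v_i\neq0$.  Thus the rational
  functionals given by bounded cocycles separate the points of the
  finite-dimensional space $\piq_n(X)$.  They therefore make up its whole
  rational dual, and span the real-valued functionals over $\R$.  By Theorem
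  \ref{thm:dual}, every subspace of $\piq_n(X)$ is undistorted for $n\geq3$.
  Finally, $\piq_2(X)=0$, so $X$ has no volume distortion.
\end{proof}

We close with an example showing why the passage to rational coefficients needs
an argument.

\begin{ex}
  The universal cover of the mapping torus of a degree $2$ map of $S^3$ has
  $3$-cells $a_k$ and $4$-cells $b_k$, for $k\in\mathbb{Z}$, with
  $\partial b_k=a_{k+1}-2a_k$.  Let $\beta(a_k)$ be the fractional part of
  $2^k\sqrt2$.  Then $\beta$ is bounded and $d\beta$ is integral.  Every
  $3$-cocycle has the form $a_k\mapsto2^kt$, so $\beta$ is the only bounded
  primitive of $d\beta$, and it is not rational.  Thus a rational cocycle can
  have a bounded real primitive without having a bounded rational one.  For this
  reason the general isoperimetric duality of \cite[\S5]{Man} should be read
  over $\R$, and we state Corollary \ref{cor:single} with real coefficients.  In
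  Theorem \ref{thm:main}, the absence of distortion in all degrees gives the
  rational statement, through Proposition \ref{prop:all}(ii).
\end{ex}

\end{document}
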